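\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{\R^{2d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Selection of Gabor frames from cells in phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

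\begin{abstract}
According to a classical heuristic, one wave packet in each phase space
cell of volume less than one should suffice for the stable expansion of
every function. We prove this for every square-integrable window and every
lattice: one point can be selected in each cell so that the resulting Gabor
system is a frame, with bounds that depend only on the volume of the cell.
For Schwartz windows we replace the cells by arbitrary uniformly bounded
sets and prove a marriage theorem. Up to an arbitrarily small displacement,
a frame can be selected if and only if the density exceeds one and a
condition of Hall type holds. We apply this to the deformation of Gabor
systems by canonical transformations. The proofs rest on a lower barrier
argument for stable polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A principle that goes back to von Neumann and Gabor \cite{Gab} assigns one
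degree of freedom to each unit of volume in phase space. If phase space is
divided into cells of volume less than one, then one wave packet per cell
should therefore be enough to expand every function in a stable way.

For $z=(x,\eta)\in\rdd$ let $\pi(z)g(t)=e^{2\pi i\eta\cdot t}g(t-x)$ be the
wave packet with window $g$ at the point $z$. Stable expansions exist when
the Gabor system $\{\pi(z_j)g\}$ is a frame for $L^2(\rd)$. The necessary
half of the principle is a theorem about the lower Beurling density $D^-$,
see \cite{RS,CDH} for the first statement below and \cite{AFK},
\cite[Cor.~1.2]{GOR} for the second.

\begin{theorem}\label{density}
If $g\in L^2(\rd)$ and $\{\pi(z_j)g\}$ is a frame, then $D^-((z_j))\ge1$.
If moreover $g$ is in the modulation space $M^1(\rd)$, then
$D^-((z_j))>1$.
\end{theorem}

The converse holds for separated sets and the Gaussian in dimension one
\cite{Lyu,SW}. It fails for Gaussians in higher dimensions \cite{GL}, and
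for $d>1$ there are lattices of density greater than one that carry no
frame with a window in $M^1$ \cite{DLT}. In their work on Fourier integral
operators, Cordero, Gr\"ochenig and Nicola \cite[Sec.~6]{CGN} asked when
$\cG(g,\chi(\Lambda))=\{\pi(\chi(\lambda))g\}_{\lambda\in\Lambda}$ is a
frame, where $\chi$ is a canonical transformation. They derived from
coorbit theory \cite{FG} that this is so if $\Lambda$ is dense enough, in a
sense that depends on $g$ and $\chi$.

Near the critical density two types of general existence results are known.
One may fix the lattice and construct the window \cite{Bek}; see \cite{LMZ}
for a version with several windows on aperiodic sets. Or one may fix the
window and construct a frame of density at most $1+\eps$. This was done by
Balan, Casazza and Landau \cite{BCL} for $g\in M^1$, and by Bownik and van
Velthoven \cite{BV} for $g\in L^2$. The last two results are the closest to
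ours. They thin out a denser frame and control the density of the remaining
points, but not their positions at the scale of a cell.

The first goal of this paper is to prove the principle when both the window
and the cells are prescribed. For $0<\theta<1$ put
\[
\kappa=\kappa(\theta)=\frac{(1-\sqrt\theta)^2}{1+\theta}\ \ge\
\frac{(1-\theta)^2}{8}.
\]

\begin{theorem}\label{main1}
Let $\Lambda\subset\rdd$ be a lattice with a bounded fundamental domain $Q$
of volume $\theta<1$. For every $g\in L^2(\rd)$ with $\|g\|_2=1$ there are
points $z_\lambda\in\lambda+\overline Q$ such that
\begin{equation}\label{eq:main1}
\frac\kappa8\,\|f\|_2^2\le\theta\sum_{\lambda\in\Lambda}
|\la f,\pi(z_\lambda)g\ra|^2\le\frac{2^{15}}{\kappa^2}\,\|f\|_2^2
\qquad\forall f\in L^2(\rd).
\end{equation}
\end{theorem}

The window needs neither smoothness nor decay, and the bounds do not depend
on the window, the dimension or the shape of the lattice. By
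Theorem~\ref{density} the range $\theta<1$ is optimal. The underlying
selection theorem holds for all countable groups, so that a version of
Theorem~\ref{main1} is also true for the discrete series of semisimple Lie
groups (Corollary~\ref{groups}).

The second goal is to decide, for arbitrary sets $O_j\subset\rdd$, whether
a frame can be selected with $z_j\in O_j$. In linear algebra this question
is answered by Rado's extension \cite{Rad} of Hall's marriage theorem: one
can select a spanning system from finitely many non-empty sets of vectors
if and only if, after the removal of any $k$ of the sets, the others span a
subspace of codimension at most $k$. For Gabor frames we show that the
stable form of this condition and Theorem~\ref{density} are the only
obstructions. Call a family $(O_j)_{j\in J}$ of non-empty sets
\emph{admissible} if their diameters are bounded and the number of them
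that meet a unit ball is bounded. Its density is that of any selection of
points.

\begin{theorem}\label{main2}
Let $g\in\cS(\rd)\setminus\{0\}$ and let $(O_j)_{j\in J}$ be an admissible
family in $\rdd$. Consider the following conditions.
\begin{itemize}
\item[(D)] $D^-((O_j))>1$.
\item[(H)] There is $\tau>0$ such that, for every finite (possibly empty)
set $I\subset J$,
\[
\sum_{j\notin I}\ \sup_{z\in O_j}|\la f,\pi(z)g\ra|^2\ge\tau\|f\|_2^2
\]
for all $f$ in a subspace of $L^2(\rd)$ of codimension at most $\#I$.
\end{itemize}
If $\{\pi(z_j)g\}$ is a frame for some $z_j\in O_j$, then {\rm(D)} and
{\rm(H)} hold. Conversely, if {\rm(D)} and {\rm(H)} hold, then for every
$\eps>0$ there are points with $\dist(z_j,O_j)<\eps$ such that
$\{\pi(z_j)g\}$ is a frame.
\end{theorem}

We mention two consequences of this theorem and its proof.

(a) For a Schwartz window, one point per cell suffices for every admissible
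partition of phase space into cells of volume at most $\theta<1$. This
includes the warped cells $\chi(\lambda+Q)$.

(b) If a Schwartz window has full support and exponential decay, and if
$\Lambda$ is separated with $D^-(\Lambda)>1$, then $\cG(g,\chi(\Lambda))$
is a frame for an open and dense set of the canonical transformations of
\cite{CGN}. This answers the question of \cite{CGN} for generic $\chi$. It
does not decide the frame property for an individual $\chi$.

We use the interlacing polynomials of Marcus, Spielman and Srivastava
\cite{MSS}. Their theorem is an upper bound. In its applications to
discretization \cite{NOU,FS,Bow,BV}, lower bounds are obtained by removing
a small part of a redundant system. We need a lower bound for a selection
from prescribed sets, up to the critical norm of the vectors. Under the
hypotheses of \cite{MSS} alone such a bound is false (Section~7). We prove
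it under a condition on the logarithmic derivatives of an expected
determinant, which we call leverages. The leverages are then controlled by
group invariance for Theorem~\ref{main1}, and by the polynomial growth of
phase space for Theorem~\ref{main2}.

Several other ideas are borrowed. The simultaneous use of two barriers
comes from \cite{BSS}. The monotonicity of the leverages is the negative
dependence of \cite{BBL}, and their balancing by a minimization is modelled
on Gurvits' capacity \cite{Gur}. Monotone limits are combined with mass
transport as in the theory of uniform spanning forests \cite{BLPS}.

Section~2 fixes the notation and lists the results that we quote.
Section~3 contains the selection theorem in finite dimensions. We prove
Theorem~\ref{main1} in Section~4 and Theorem~\ref{main2} in Section~5.
Section~6 treats the consequences (a) and (b), and Section~7 contains an
example and some remarks.

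\section{Notation and preliminary results}

(i) We write $vv^*$ for the operator $f\mapsto\la f,v\ra v$. A family
$\{h_j\}$ is a frame with bounds $A,B>0$ if
$A\,\Id\le\sum h_jh_j^*\le B\,\Id$. Families may contain repetitions. A
family of points is relatively separated if it is admissible as a family of
singletons. Its lower density is
\[
D^-((z_j))=\liminf_{L\to\infty}\ \inf_{z}L^{-2d}\,
\#\{j:z_j\in z+[0,L)^{2d}\},
\]
and is unchanged by bounded displacements. We have $D^-((z_j))>1$ if and
only if there are $r>0$, $\theta<1$ and a measurable partition $(U_j)$ of
$\rdd$ with
\begin{equation}\label{eq:part}
U_j\subset B_r(z_j),\qquad |U_j|\le\theta .
\end{equation}
In one direction, divide each cube of a coarse grid equally among the
points that it contains. In the other direction, compare volumes.

(ii) Let $\|g\|_2=1$, $g_z=\pi(z)g$ and $V_gf(z)=\la f,g_z\ra$. Then
$\int g_zg_z^*\,dz=\Id$. If $g\in M^1(\rd)$ and $(O_j)$ is admissible, then
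by \cite[Thm.~12.2.1]{Gro}
\begin{equation}\label{eq:amalgam}
\sum_j\sup_{O_j}|V_gf|^2\lesssim\|g\|_{M^1}^2\|f\|_2^2 .
\end{equation}
The operator $\int_\Omega g_zg_z^*\,dz$ has trace $|\Omega|$. Hence, for
$0<\beta<1$,
\begin{equation}\label{eq:loc}
\int_{\rdd\setminus\Omega}|V_gf|^2\ge(1-\beta)\|f\|_2^2
\quad\text{on a subspace of codimension at most }|\Omega|/\beta .
\end{equation}

(iii) Let $g\in\cS(\rd)$ and
$W_z(f)=\int|V_gf(w)|^2(1+|w-z|)^{-2d-1}dw$. For relatively separated
points, $\sum_jW_{z_j}(f)\lesssim\|f\|_2^2$. Since
$\la f,h\ra=\la V_gf,V_gh\ra$, the set $\{f\in L^2:W_0(f)\le1\}$ is
equicontinuous in $\cS'(\rd)$. So the corresponding functions $V_gf$ are
equicontinuous on compact sets, and every sequence in this set has a
subsequence that converges in $\cS'$, with locally uniform convergence of
$V_gf$. Put
$\osc_\delta f(z)=\sup_{|w-z|_\infty\le\delta}
\big||V_gf(w)|-|V_gf(z)|\big|$.
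Translating and summing, we get for every admissible family
\begin{equation}\label{eq:osc}
\sum_j\sup_{O_j}(\osc_\delta f)^2\le o(1)\,\|f\|_2^2\qquad(\delta\to0),
\end{equation}
uniformly in $f$. In particular, the frame property is stable under
uniformly small displacements, and
$\delta^{2d}\sum_{w\in\delta\Z^{2d}}g_wg_w^*\to\Id$ in norm.

(iv) A real polynomial is \emph{stable} if it has no zero with all
variables in the open upper half-plane. In one variable this means that its
zeros are real. The class of polynomials that are stable or zero contains
$\det(M+\sum s_iC_i)$ for Hermitian $M$ and $C_i\ge0$. It is preserved when
a variable is given a real value, is multiplied by a positive number, or is
identified with another variable. See \cite[Sec.~3]{MSS} and \cite{BBL}.

All random vectors below take finitely many values. If $A=\E vv^*$, then
\begin{equation}\label{eq:rankone}
\E\det(M+y\,vv^*)=(1+y\partial_t)\det(M+tA)\big|_{t=0},
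\end{equation}
because the determinant is affine under perturbations of rank one. The
operator $1+y\partial_t$, with a new variable $y$, preserves stability,
since $\operatorname{Im}(\partial_tP/P)\le0<\operatorname{Im}(-1/y)$. Thus
for independent random vectors $v_j$ the polynomial
\begin{equation}\label{eq:stable}
\E\det\Big(M+\sum_is_iC_i+\sum_jy_jv_jv_j^*\Big)
\end{equation}
in the variables $s_i,y_j$ is stable or zero. We use this without further
comment.

(v) We quote two theorems about finite-dimensional spaces. If the $v_j$ are
independent, $\sum\E v_jv_j^*=\Id$ and $\E\|v_j\|^2\le\theta$, then all
zeros of $\E\det(x\,\Id-\sum v_jv_j^*)$ are at most $(1+\sqrt\theta)^2$,
and some outcome satisfies $\|\sum v_jv_j^*\|\le(1+\sqrt\theta)^2$
\cite[Thms.~1.4, 4.1, 5.1]{MSS}. If the $u_j$ are fixed vectors and the
$\xi_j$ are independent real random variables with finitely many values,
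then by \cite{KLS} some outcome satisfies
\begin{equation}\label{eq:kls}
\Big\|\sum_j(\xi_j-\E\xi_j)u_ju_j^*\Big\|\le
4\,\Big\|\sum_j\operatorname{Var}(\xi_j)\,\|u_j\|^2u_ju_j^*\Big\|^{1/2}.
\end{equation}

\section{Selection in finite dimensions}

Fix $0<\theta<1$ and put
\[
a=\frac{(1-\sqrt\theta)^2}{\sqrt\theta},\qquad
b=\frac{1+\theta}{\sqrt\theta},\qquad\text{so that}\quad\kappa=\frac ab .
\]
Let $0<c<a$. Let $v_1,\dots,v_m$ be independent random vectors in a
finite-dimensional Hilbert space, let $A_j=\E v_jv_j^*$, and let $A_0\ge0$
be such that $A_0+\sum_{j=1}^mA_j$ is invertible. Sums over $j$ will run
from $1$ to $m$. For $y\in(0,\infty)^m$ set
\[
B_j=v_jv_j^*+cA_j,\qquad S(y)=A_0+\sum_jy_jB_j,\qquad Z(y)=\E\det S(y).
\]
The terms $cA_j$ make $S(y)$ invertible for every outcome. The
\emph{leverage} of $v_j$ is
\begin{equation}\label{eq:lev}
\ell_j(A_0,y)=y_j\partial_j\log Z(y)
=\frac{\E\big[\det S(y)\,\tr(y_jB_jS(y)^{-1})\big]}{\E\det S(y)} .
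\end{equation}
We write $\ell_I=\sum_{j\in I}\ell_j$.

\begin{theorem}\label{finite}
Assume that $\ell_j(A_0,y)\le\theta$ for all $j$.

{\rm(i)} Some outcome satisfies
$A_0+b\sum y_jv_jv_j^*\ge(a-c)\sum y_jA_j$.

{\rm(ii)} Assume also that $c=a/2$, $y_j=1$, $\|v_j\|^2\le\theta$ and
$\sum A_j\le\Id$. Then some outcome satisfies
\[
A_0+\sum v_jv_j^*\ge\frac\kappa4\sum A_j-\frac\kappa8\,\Id
\qquad\text{and}\qquad\sum v_jv_j^*\le2^{15}\kappa^{-2}\,\Id .
\]
\end{theorem}

We first develop the tools for the proof. The next lemma reduces the
comparison of logarithmic derivatives to a problem in one variable.

\begin{lemma}\label{fractions}
Let $P(s,t)$ be stable, $t_0\in\R$, $\varphi=P(\cdot,t_0)\not\equiv0$ and
$\psi=\partial_tP(\cdot,t_0)$.

{\rm(i)} We have $\psi/\varphi=\alpha-\beta s+\sum_rw_r/(s-s_r)$, where
$\beta,w_r\ge0$ and the $s_r$ are the zeros of $\varphi$. In particular,
$\psi/\varphi$ is non-increasing on intervals where $\varphi\ne0$.

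{\rm(ii)} Suppose that
\begin{equation}\label{eq:prod}
\varphi(s)=\varphi(0)\prod_r(1+p_rs),\qquad\varphi(0)>0,\quad p_r>0,
\end{equation}
and that $\psi$ does not have a negative leading coefficient. Put
$\varphi_r=\varphi/(1+p_rs)$. Let $L,L'$ be linear functionals that are
positive at $\varphi$ and at each $\varphi_r$, with
\begin{equation}\label{eq:dom}
L'\varphi/L'\varphi_r\ge L\varphi/L\varphi_r\qquad\text{for all }r.
\end{equation}
Then $L'\psi/L'\varphi\le L\psi/L\varphi$.
\end{lemma}

\begin{proof}
If $\operatorname{Im}s>0$, then $\varphi(s)\neq0$ and the zeros of
$P(s,\cdot)$ lie in the closed lower half-plane. Hence
$\operatorname{Im}(\psi(s)/\varphi(s))\le0$. The behaviour near the poles
and at infinity shows that a real rational function with this property has
the form in (i). In (ii) the assumption on $\psi$ forces $\beta=0$. Thus
$\psi=\alpha\varphi+\sum_rw_rp_r\varphi_r$, and the claim follows.
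\end{proof}

We apply this to the functionals $L_{z,y}\varphi=\varphi(z)+y\varphi'(z)$.
With $q_r=\varphi_r'/\varphi_r$, the product rule gives
\begin{equation}\label{eq:ratio}
\frac{L_{z,y}\varphi}{L_{z,y}\varphi_r}
=1+p_r\Big(z+\frac{y}{1+yq_r(z)}\Big).
\end{equation}

\begin{lemma}\label{mono}
{\rm(i)} $\ell_j$ is non-increasing in $A_0$ and in $y_i$ for $i\ne j$.

{\rm(ii)} $\ell_I$ is non-decreasing in $y_i$ for $i\in I$.

{\rm(iii)} Let $P(s,t)$ be stable, with $P(s,t_0)>0$ and
$\partial_tP(s,t_0)\ge0$ for $s\ge0$. Then
\[
\partial_t\log P(1,t_0)\le\partial_t\log(P+\partial_sP)(0,t_0).
\]
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{fractions}(i); to compare $A_0\le A_0'$, use
$A_0+s(A_0'-A_0)$. For (ii), replace $A_0$ by $y_0A_0$ and define $\ell_0$
accordingly. By homogeneity $\ell_0+\dots+\ell_m$ is constant, and the
terms with index outside $I$ are non-increasing in $y_i$. For (iii), note
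that $\varphi$ has the form \eqref{eq:prod}. By \eqref{eq:ratio}, the
functionals $L=L_{0,1}$ and $L'=L_{1,0}$ satisfy \eqref{eq:dom}.
\end{proof}

In view of \eqref{eq:rankone}, part (iii) has the following meaning. If a
summand $\E vv^*$ in an expected determinant is replaced by an independent
$vv^*$, then the logarithmic derivatives in the other variables do not
decrease.

The main step is a comparison in the opposite direction. Let
$D\varphi(s)=\varphi(cs)+s\varphi'(cs)$. This operator multiplies the
coefficient of $s^n$ by $(c+n)c^{n-1}>0$.

\begin{lemma}\label{step}
Assume that $\varphi$ and $D\varphi$ have only real zeros, that
$D\varphi>0$ on $[1,\infty)$, and that
$(D\varphi)'(1)\le\theta\,D\varphi(1)$. Then $\varphi$ has the form
\eqref{eq:prod}. The functionals $L=L_{c,1}$ and $L'=L_{c-a,b}$ are
positive at $\varphi$ and at each $\varphi_r$, and they satisfy
\eqref{eq:dom}.
\end{lemma}

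\begin{proof}
The zeros $t_i<1$ of $D\varphi$ satisfy $\sum1/(1-t_i)\le\theta<1$, so they
are negative. Hence the coefficients $d_n$ of $D\varphi$ are positive. So
are those of $\varphi$, which gives \eqref{eq:prod}. Put
$\rho=\theta/(1-\theta)$. From
$\sum_{n\ge1}d_n\le\sum nd_n\le\theta\sum_{n\ge0}d_n$ we get
$d_1\le\rho d_0$, and therefore $\sum p_r\le\rho$.

Let $u_r=p_r/(1+cp_r)\le p_r$. Since
\[
a\rho(1+\rho)=\frac{\sqrt\theta}{(1+\sqrt\theta)^2}\le\frac14,
\]
we have $1+(c-a)p_r=(1+cp_r)(1-au_r)>0$. This proves the positivity
statements. Fix $r$ and let $q=q_r(c)=\sum_{i\ne r}u_i\le\rho$. Then
\[
q_r(c-a)=\sum_{i\ne r}\frac{u_i}{1-au_i}\le\frac{q}{1-aq}.
\]
By \eqref{eq:ratio} it suffices to show that
$\big(\frac1b+\frac q{1-aq}\big)^{-1}\ge a+\frac1{1+q}$, that is,
\[
\frac1b\le\frac{1+q}{1+a+aq}-\frac q{1-aq}=\frac{1-2u}{1+a-au},
\qquad\text{where }u=aq(1+q).
\]
The last fraction decreases in $u$. At the largest possible value
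$u=\sqrt\theta/(1+\sqrt\theta)^2$ we have
\[
1-2u=\frac{1+\theta}{(1+\sqrt\theta)^2},\qquad
1+a-au=\frac{(1+\theta)^2}{\sqrt\theta\,(1+\sqrt\theta)^2},
\]
and the quotient is exactly $1/b$.
\end{proof}

For Hermitian $M$ and real $\sigma$, call a system of independent random
vectors $w_j$ \emph{good for} $(M,\sigma)$ if
$\mu(x)=\E\det(x\,\Id+M+\sigma\sum w_jw_j^*)$ is positive for all $x\ge0$.
For constant vectors this means that $M+\sigma\sum w_jw_j^*$ is positive
definite.

\begin{proposition}\label{barrier}
If $y=(1,\dots,1)$ and $\ell_j(A_0,y)\le\theta$ for all $j$, then $(v_j)$
is good for $\big(A_0-(a-c)\sum A_j,\,b\big)$.
\end{proposition}

\begin{proof}
For $0\le k\le m$ consider the stable polynomial
\[
P_k(x,s_{k+1},\dots,s_m)=\E\det\Big(x\,\Id+A_0
+\sum_{j\le k}\big(b\,v_jv_j^*-(a-c)A_j\big)+\sum_{j>k}s_jB_j\Big).
\]
We prove by induction that, in the region where $x\ge0$ and all $s_j\ge1$,
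\[
P_k>0\qquad\text{and}\qquad\partial_{s_j}P_k\le\theta P_k\quad(j>k).
\]
The case $k=m$ is the assertion. For $k=0$ positivity is clear. The second
inequality holds at $(0,1,\dots,1)$ by assumption, and in the whole region
by Lemma~\ref{fractions}(i).

Assume the claim for $k-1$. Let $\widetilde P$ be defined like $P_{k-1}$,
with $sA_k$ in place of $s_kB_k$. Fix $(x,s_{k+1},\dots,s_m)$ in the region
and let $\varphi(s)$ be the resulting restriction of $\widetilde P$. By
\eqref{eq:rankone},
\[
P_{k-1}=D\varphi(s_k),\qquad P_{k-1}|_{s_k=1}=L\varphi,\qquad
P_k=L'\varphi .
\]
By the induction hypothesis Lemma~\ref{step} applies, and so $P_k>0$.

For $j>k$ let $\psi(s)$ be the restriction of $\partial_{s_j}\widetilde P$.
If $s_k\ge1$, then $P_{k-1}$, as a polynomial in $s_j$, has only real zeros
and is positive on $[1,\infty)$. Hence
$D\psi(s_k)=\partial_{s_j}P_{k-1}\ge0$, and $\psi$ does not have a negative
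leading coefficient. Lemma~\ref{fractions}(ii) now yields
\[
\frac{\partial_{s_j}P_k}{P_k}=\frac{L'\psi}{L'\varphi}\le
\frac{L\psi}{L\varphi}
=\frac{\partial_{s_j}P_{k-1}}{P_{k-1}}\Big|_{s_k=1}\le\theta .\qedhere
\]
\end{proof}

We pass to a single outcome by the interlacing argument of \cite{MSS}, in a
form that can handle two barriers at once.

\begin{lemma}\label{interlace}
Let $(w_j)$ be good for $(M,\sigma)$. Fix $k$, and let $\mu_w$ be the
polynomial obtained from $\mu$ when $w_k$ is replaced by a constant vector
$w$. Write $\mu_w(0)=\alpha+\sigma H(w)$ with a Hermitian form $H$.

{\rm(i)} If $\mu_w(0)>0$, then the new system is good.

{\rm(ii)} If $\sigma<0$, then $\alpha>0$ and $H\ge0$.
\end{lemma}

\begin{proof}
(i) For $0\le t\le1$ the polynomial $(1-t)\mu+t\mu_w$ belongs to the system
in which $w_k$ is replaced by $w$ with probability $t$. So it is monic, has
only real zeros, and does not vanish at $0$. By the continuity of the
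zeros, the number of positive zeros does not depend on $t$.

(ii) Let $P(x,t)$ be defined like $\mu(x)$, with the coefficient $t$ in
front of $w_kw_k^*$. It is affine in $t$, and $\partial_tP$ has smaller
degree in $x$ than $P$. Lemma~\ref{fractions}(i) with $t_0=\sigma$ shows
that $\partial_tP\ge0$ for $x\ge0$. Thus $P(x,0)>0$ for $x\ge0$, and in
particular $\alpha>0$. The same argument with $w$ in place of $w_k$ and
$t_0=0$ gives $H(w)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
(i) Replacing $v_j$ by $\sqrt{y_j}\,v_j$, we may assume that $y_j=1$. The
system is good by Proposition~\ref{barrier}. Since $\mu(0)$ is the average
of $\mu_w(0)$ over the values $w$ of $v_k$, Lemma~\ref{interlace}(i) allows
us to fix the vectors one after another.

(ii) Write $\Id-\sum A_j$ as a sum of terms $uu^*$ with $\|u\|^2\le\theta$.
As $(1+\sqrt\theta)^2<4$, Section~2(v) shows that $(v_j)$ is also good for
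$(3\,\Id+\sum A_j,-1)$. We now choose successively a value of $v_k$ and a
number $t_k\in[0,1]$. We insert $\sqrt{2t_k}\,v_k$ into the system of
Proposition~\ref{barrier} and $\sqrt{t_k}\,v_k$ into the second system, in
such a way that both remain good.

By Lemma~\ref{interlace}, the two requirements at step $k$ have the form
\[
\alpha+2t_kH_1(v_k)>0\qquad\text{and}\qquad t_kH_2(v_k)<1,
\]
with Hermitian forms that satisfy $\alpha+\E H_1(v_k)>0$, $H_2\ge0$ and
$\E H_2(v_k)<1$. If $\alpha>0$, take $t_k=0$. Otherwise
$\alpha(1+H_2(v_k))+2H_1(v_k)$ has positive expectation. We pick a value of
$v_k$ for which it is positive and take $t_k=1/(1+H_2(v_k))$. After $m$
steps we have, since $2b\ge1$,
\[
A_0+\sum t_jv_jv_j^*\ge\frac\kappa4\sum A_j,\qquad
\sum t_jv_jv_j^*\le4\,\Id .
\]

It remains to remove the weights. Let $t_*=(\kappa/64)^2$. Put $\xi_j=t_j$
if $t_j\ge t_*$. Otherwise let $\xi_j$ take the values $0$ and $t_*$ with
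mean $t_j$. Then $\operatorname{Var}(\xi_j)\le t_*t_j$, and \eqref{eq:kls}
gives numbers $\xi_j\in\{0\}\cup[t_*,1]$ with
$\|\sum(\xi_j-t_j)v_jv_j^*\|\le8\sqrt{t_*}=\kappa/8$. The vectors with
$\xi_j\ne0$ already satisfy the required lower bound, and the sum of their
operators $v_jv_j^*$ has norm at most $5/t_*$. For the other indices we use
an outcome from Section~2(v), which adds at most $4$. Finally,
$5/t_*+4\le2^{15}\kappa^{-2}$.
\end{proof}

\section{Selection over lattices}

In this section $\Gamma$ is any countable group, and $\pi$ is a projective
unitary representation of $\Gamma$ on a Hilbert space $\cH$.

\begin{theorem}\label{covariant}
Let $\{\pi(\gamma)h_k:\gamma\in\Gamma,\ 1\le k\le K\}$ be a frame for
$\cH$. Let $p_k>0$ with $\sum p_k=1$, and put
$T=\sum_{\gamma,k}p_k\,\pi(\gamma)h_k(\pi(\gamma)h_k)^*$. For
$\omega:\Gamma\to\{1,\dots,K\}$ let $T_\omega$ be the frame operator of
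$\{\pi(\gamma)h_{\omega(\gamma)}\}_{\gamma\in\Gamma}$.

{\rm(i)} If $\sum_kp_k\|T^{-1/2}h_k\|^2\le\theta<1$, then
$T_\omega\ge\kappa T$ for some $\omega$.

{\rm(ii)} If $\|T^{-1/2}h_k\|^2\le\theta<1$ for all $k$, then
$\frac\kappa8T\le T_\omega\le2^{15}\kappa^{-2}T$ for some $\omega$.
\end{theorem}

\begin{proof}
As $T$ commutes with $\pi(\Gamma)$, we may replace $h_k$ by $T^{-1/2}h_k$
and assume that $T=\Id$. Let $\bP$ be the product measure with marginals
$(p_k)$ on the compact space $\{1,\dots,K\}^\Gamma$. Put
$v_\gamma=\pi(\gamma)h_{\omega(\gamma)}$, fix $0<c<a$, and define
$A_\gamma,B_\gamma$ as in Section~3. Then $\sum A_\gamma=\Id$. For a finite
set $F\subset\Gamma$ put
\[
A_0^F=(1+c)\sum_{\gamma\notin F}A_\gamma,\qquad
S_F(\omega)=A_0^F+\sum_{\gamma\in F}B_\gamma
=c\,\Id+\sum_{\gamma\in F}v_\gamma v_\gamma^*
+\sum_{\gamma\notin F}A_\gamma .
\]
Let $V$ be a finite-dimensional subspace that contains all values of
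$v_\gamma$, $\gamma\in F$. Both operators leave $V$ invariant and equal
$(1+c)\Id$ on $V^\perp$. We take determinants on $V$; enlarging $V$ only
multiplies them by a constant. Let $\bP_F$ be the probability measure
proportional to $\det S_F\,d\bP$. The leverages of $(v_\gamma)_{\gamma\in F}$
for $A_0^F$ and $y=(1,\dots,1)$ are
\[
\ell^F_\gamma=\int\tr(B_\gamma S_F^{-1})\,d\bP_F .
\]
We shall show that $\ell_\gamma^F\le\theta$.

\emph{Step 1: monotone limits.} Adding an element $\beta$ to $F$ replaces a
summand $A_\beta$ of $S_F$ by $v_\beta v_\beta^*$, and the remaining part
of $S_F$ is at least $c\,\Id$. By Lemma~\ref{mono}(iii), $\ell_\gamma^F$ is
non-decreasing in $F$.

Next fix a finite set $F_0\subset F$ and $\nu\in\{1,\dots,K\}^{F_0}$. Let
$M_\nu$ be the value of $\sum_{F_0}v_\gamma v_\gamma^*$ when
$\omega|_{F_0}=\nu$, and let
\[
\zeta_F(t)=\E\det\Big(c\,\Id+tM_\nu
+\sum_{\gamma\in F\setminus F_0}v_\gamma v_\gamma^*
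+\sum_{\gamma\notin F}A_\gamma\Big),\qquad0\le t\le1 .
\]
By the same lemma $\zeta_F'/\zeta_F$ is non-decreasing in $F$, and it lies
between $0$ and $c^{-1}\tr M_\nu$. So $r_F(\nu)=\zeta_F(1)/\zeta_F(0)$ has
a limit in $[1,\infty)$ along the net of all finite sets $F$. Since
$\zeta_F(0)$ does not depend on $\nu$,
\[
\bP_F(\omega|_{F_0}=\nu)=
\frac{\bP(\omega|_{F_0}=\nu)\,r_F(\nu)}
{\sum_{\nu'}\bP(\omega|_{F_0}=\nu')\,r_F(\nu')} .
\]
Thus the net $\bP_F$ converges weakly to a measure $\bP_\infty$. Left
translation by $\gamma$ maps $\bP_F$ to $\bP_{\gamma F}$. Therefore
$\bP_\infty$ is invariant under $\Gamma$.

\emph{Step 2: mass transport.} Let $S(\omega)=\sum_\Gamma B_\gamma$. If
$F_n\uparrow\Gamma$ and $\omega_n\to\omega$, then
$S_{F_n}(\omega_n)\to S(\omega)$ strongly. Indeed, these operators are
multipliers of the given frame whose symbols converge boundedly and
pointwise. They are bounded below by $c\,\Id$, so their inverses converge
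strongly too. By compactness, $\tr(B_\gamma S_{F_n}^{-1})$ converges
uniformly to the continuous function $\tr(B_\gamma S^{-1})$. Step~1 now
gives
\[
\ell_\gamma^F\le\int\tr(B_\gamma S^{-1})\,d\bP_\infty
=\sum_{\beta\in\Gamma}m(\gamma,\beta),\qquad
m(\alpha,\beta):=\int\tr(B_\alpha S^{-1}A_\beta)\,d\bP_\infty .
\]
The sums of $|\tr(B_\alpha S^{-1}A_\beta)|$ over $\alpha$ and over $\beta$
are uniformly bounded, by the Cauchy--Schwarz inequality and the upper
frame bound. The invariance of $\bP_\infty$ implies that
$m(\gamma,\beta)=m(\beta^{-1}\gamma,e)$, where $e$ is the identity of
$\Gamma$. As $\sum_\alpha B_\alpha=S$, we conclude that
\[
\ell_\gamma^F\le\sum_{\alpha\in\Gamma}m(\alpha,e)=\tr A_e\le\theta .
\]

\emph{Step 3: conclusion.} Apply Theorem~\ref{finite} to each $F_n$. Its
inequalities hold on $V$, and trivially on $V^\perp$. Pass to a subsequence
along which the selected indices converge pointwise. Since
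$A_0^{F_n}\to0$ strongly, dominated convergence gives (ii). In case (i) it
gives $b\,T_\omega\ge(a-c)\Id$, and we let $c\to0$ along a sequence for
which the maps $\omega$ converge.
\end{proof}

Now let $\Gamma$ be a cocompact lattice in a second countable locally
compact group $G$, and let $Q$ be a relatively compact Borel set such that
the sets $\gamma Q$ partition $G$. Let $\pi$ be a strongly continuous,
irreducible, square-integrable projective representation of $G$ with formal
degree $d_\pi$. Thus
\[
d_\pi\int_G|\la f,\pi(x)g\ra|^2dx=\|f\|^2\|g\|^2 .
\]
Put $\|h\|_\Gamma^2=\sup_{\|f\|=1}\sum_\gamma|\la f,\pi(\gamma)h\ra|^2$.
Call $g$ \emph{regular} if $x\mapsto\pi(x)g$ is continuous on $\overline Q$
for this norm and
\begin{equation}\label{eq:regular}
\sum_\gamma\sup_{x\in\gamma\overline Q}|\la f,\pi(x)g\ra|^2\lesssim\|f\|^2 .
\end{equation}
The vectors $\int\phi(x)\pi(x)h\,dx$ with $\phi\in C_c(G)$ are dense. They
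are regular by the Cauchy--Schwarz inequality, because the
$\Gamma$-translates of a compact set have bounded overlap. For
time-frequency shifts every $g\in M^1$ is regular by \eqref{eq:amalgam}.

\begin{corollary}\label{groups}
Let $\theta=d_\pi|Q|<1$ and let $g$ be a regular unit vector. There are
points $x_\gamma\in\gamma\overline Q$ such that
$\{\sqrt\theta\,\pi(x_\gamma)g\}$ is a frame with lower bound $\kappa$.
There is also a choice with the frame bounds $\kappa/8$ and
$2^{15}\kappa^{-2}$.
\end{corollary}

\begin{proof}
Let $\delta>0$ be small. Up to a null set, partition $Q$ into finitely many
sets $Q_k$ of positive measure, with points $q_k\in Q_k$ such that
$\|\pi(x)g-\pi(q_k)g\|_\Gamma\le\delta$ for $x\in Q_k$. Take
$p_k=|Q_k|/|Q|$ and $h_k=\sqrt\theta\,\pi(q_k)g$. Minkowski's inequality
gives $(1-\delta)^2\Id\le T\le(1+\delta)^2\Id$. So
Theorem~\ref{covariant} applies with $\theta/(1-\delta)^2$ in place of
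$\theta$. Let $\delta\to0$ along a sequence for which all selected points
converge. By \eqref{eq:regular} the frame inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $G=\rdd$ and $d_\pi=1$. Choose unit vectors $g_n\in\cS(\rd)$ with
$g_n\to g$ in $L^2$. By Corollary~\ref{groups}, \eqref{eq:main1} holds for
$g_n$ and some points $z_\lambda^n\in\lambda+\overline Q$. We may assume
that $z_\lambda^n\to z_\lambda$ for all $\lambda$. Let $f\in\cS(\rd)$.
Since $|V_hf(z)|=|V_fh(-z)|$, \eqref{eq:amalgam} shows that
\[
\sum_\lambda\sup_{\lambda+\overline Q}|V_hf|^2\le C_f\|h\|_2^2
\qquad\forall h\in L^2(\rd).
\]
We use this for $h=g_n-g$, and for $h=g$ together with dominated
convergence. It follows that
$(V_{g_n}f(z_\lambda^n))\to(V_gf(z_\lambda))$ in $\ell^2(\Lambda)$. Thus
\eqref{eq:main1} holds on $\cS(\rd)$. The upper bound extends to $L^2(\rd)$
by Fatou's lemma, and then the lower bound extends by continuity.
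\end{proof}

\section{A marriage theorem for localized frames}

Without a group action the leverages have to be balanced by weights $y_j$,
and the difficulty is to keep these weights away from zero. We treat this
problem for general localized systems.

Let $(x_j)_{j\in J}$ be relatively separated in $\R^n$. Let $E_j$ be
disjoint index sets with $1\le\#E_j\le K$, and let $h_\alpha$,
$\alpha\in\bigcup E_j$, be vectors in a separable Hilbert space $\cH$ such
that, for every $N$,
\begin{equation}\label{eq:decay}
|\la h_\alpha,h_\beta\ra|\le C_N(1+|x_i-x_j|)^{-N}
\qquad(\alpha\in E_i,\ \beta\in E_j).
\end{equation}
Put $T_j=\sum_{\alpha\in E_j}h_\alpha h_\alpha^*$. By Schur's test,
$\sum T_j\le B\,\Id$ for some $B$.

\begin{theorem}\label{rado}
Assume that there are $\tau>0$ and $0<\theta_0<1$ such that, for every
finite set $I\subset J$,
\begin{equation}\label{eq:hall}
\sum_{j\notin I}\la T_jf,f\ra\ge\tau\|f\|^2
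\quad\text{on a subspace of codimension at most }\theta_0\,\#I .
\end{equation}
Then there are $\alpha_j\in E_j$ such that $\{h_{\alpha_j}\}_{j\in J}$ is a
frame for $\cH$.
\end{theorem}

We first insert slowly varying weights into \eqref{eq:hall}, by the
conjugation argument that is familiar from matrices with off-diagonal decay
\cite{Jaf}. It is essential that the resulting constant does not depend on
the order $s$ of the weight.

\begin{lemma}\label{weighted}
For every $s>0$ there is $R\ge1$ with the following property. Let
$(m_j)_{j\in J}$ be bounded above and below by positive constants, with
$m_i\le m_j(1+|x_i-x_j|/R)^s$ for all $i,j$. Then for every finite $I$
\[
\sum_{j\in J}m_j\la T_jf,f\ra\le\frac{4B}\tau
\sum_{j\notin I}m_j\la T_jf,f\ra
\]
on a subspace of codimension at most $\theta_0\,\#I$.
\end{lemma}

\begin{proof}
Let $\cC f=(\la f,h_\alpha\ra)_\alpha$, let $G=\cC\cC^*$, and let $P$ be
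the orthogonal projection onto the range of $\cC$. By \eqref{eq:hall} for
$I=\emptyset$, the spectrum of $G$ lies in $\{0\}\cup[\tau,B]$, and $P$ is
the Riesz projection for $[\tau,B]$. Let $\Delta$ be the diagonal operator
that equals $\sqrt{m_j}$ on $E_j$. Since
$|\sqrt{m_i/m_j}-1|\le C_sR^{-1}(1+|x_i-x_j|)^{s+1}$, Schur's test gives
$\|\Delta G\Delta^{-1}-G\|\le C_s'/R$. Put $\delta=\sqrt{\tau/B}\le1$. The
contour integral for $P$ shows that
$\|\Delta P\Delta^{-1}-P\|\le\delta/4$ if $R$ is large, uniformly in
$(m_j)$.

Let $u=\Delta\cC f$. Then $u=\Delta P\Delta^{-1}u$, so
$\|u-Pu\|\le\delta\|u\|/4$. We have $Pu=\cC f'$, where $f'$ depends
linearly on $f$. Hence $f'$ satisfies \eqref{eq:hall} for all $f$ in a
subspace of codimension at most $\theta_0\#I$. Let $X$ denote the
restriction to $\bigcup_{j\notin I}E_j$. For such $f$ we get
$\|XPu\|\ge\delta\|Pu\|$, and thus
\[
\|Xu\|\ge\delta(1-\delta/4)\|u\|-\delta\|u\|/4\ge\delta\|u\|/2 .
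\]
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rado}]
\emph{Step 1: constants.} Fix $\theta_0<\theta_1<\theta<1$. Let $a,b$
belong to $\theta$ as in Section~3, and put
\[
c=\min(1,a/2),\qquad C_1=\frac{8BK}{c\tau},\qquad
\eps=\frac{\theta_1-\theta_0}{KC_1}<1 .
\]
Choose $s$ with $\eps^{-n/s}<\theta/\theta_1$, and then $R$ by
Lemma~\ref{weighted}. A ball of radius $r\ge1$ contains at most $C_2r^n$ of
the points $x_j$. Choose an integer $M\ge1$ with
\begin{equation}\label{eq:M}
(\theta/\theta_1)^{M-1}>C_2R^n\eps^{-nM/s}.
\end{equation}

\emph{Step 2: balancing.} Let $V\subset\cH$ be a finite-dimensional
subspace and $F\subset J$ a finite set. Replace all $h_\alpha$ by their
projections onto $V$. The conclusion of Lemma~\ref{weighted} persists, with
codimensions taken in $V$. For $j\in F$ let $v_j=h_\alpha$ with $\alpha$
uniformly distributed in $E_j$, independently, and let
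$A_0=\sum_{j\notin F}T_j$. For every outcome,
\begin{equation}\label{eq:BT}
(c/K)\,T_j\le B_j\le2T_j .
\end{equation}
Let $y$ minimize $\log Z(y)-\theta\sum\log y_j$ on $[\eps^M,1]^F$. Then
\begin{equation}\label{eq:kkt}
\ell_j(A_0,y)\le\theta\ \text{ if }y_j>\eps^M,\qquad
\ell_j(A_0,y)\ge\theta\ \text{ if }y_j<1 .
\end{equation}

\emph{Step 3: all $y_j$ exceed $\eps^M$.} We use an iteration over level
sets in the manner of De Giorgi. Suppose that $y_i=\eps^M$ for some
$i\in F$. Put
\[
m_j=\max\big\{(1+|x_j-x_i|/R)^{-s},\,\eps^M\big\},\qquad
I_k=\{j\in F:y_j<\eps^km_j\}.
\]
The sets $I_k$ decrease, and $i\in I_{M-1}$. If $j\in I_0$, then
$m_j>\eps^M$, and so $|x_j-x_i|\le R\eps^{-M/s}$. We will show that
\begin{equation}\label{eq:growth}
\theta\,\#I_{k+1}\le\theta_1\,\#I_k\qquad(k\ge0).
\end{equation}
Then $(\theta/\theta_1)^{M-1}\le\#I_0\le C_2R^n\eps^{-nM/s}$, which
contradicts \eqref{eq:M}.

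Define comparison data by
\[
y'_j=\eps^{k+1}m_j\ \ (j\in I_k),\qquad
y'_j=\eps^km_j\ \ (j\in F\setminus I_k),\qquad
A_0'=\eps^k\sum_{j\notin F}m_jT_j .
\]
Then $y'\ge y$ on $I_{k+1}$, $y'\le y$ on $F\setminus I_{k+1}$, and
$A_0'\le A_0$. By \eqref{eq:kkt} and Lemma~\ref{mono}(i),(ii),
\[
\theta\,\#I_{k+1}\le\ell_{I_{k+1}}(A_0,y)\le\ell_{I_{k+1}}(A_0',y')
\le\ell_{I_k}(A_0',y').
\]
By \eqref{eq:lev} the last term is a weighted average of $\tr(YS'^{-1})$,
where $Y=\sum_{I_k}y_j'B_j$ and $S'=A_0'+\sum_Fy_j'B_j$. For every outcome,
\eqref{eq:BT} gives
\[
Y\le2\eps^{k+1}\sum_{j\in J}m_jT_j,\qquad
S'\ge\frac cK\,\eps^k\sum_{j\notin I_k}m_jT_j .
\]
By Lemma~\ref{weighted}, $\la Yf,f\ra\le C_1\eps\la S'f,f\ra$ on a subspace
of codimension at most $\theta_0\#I_k$. So at most $\theta_0\#I_k$
eigenvalues of $S'^{-1/2}YS'^{-1/2}$ exceed $C_1\eps$. All its eigenvalues
lie in $[0,1]$, and its rank is at most $K\#I_k$. Its trace is therefore at
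most $(\theta_0+KC_1\eps)\#I_k=\theta_1\#I_k$. This proves
\eqref{eq:growth}.

\emph{Step 4: selection.} By Step~3 and \eqref{eq:kkt}, all leverages are
at most $\theta$. Theorem~\ref{finite}(i) gives an outcome for which
$X=A_0+\sum_Fv_jv_j^*$ satisfies $bX\ge\gamma\sum_FT_j$, where
$\gamma=a\eps^M/(2K)$. As $X\ge A_0$, we get
$(1+b/\gamma)X\ge\sum_JT_j$. In terms of the original vectors,
\[
\sum_{j\in F}|\la f,h_{\alpha_j}\ra|^2+\sum_{j\notin F}\la T_jf,f\ra
\ge\frac{\tau}{1+b/\gamma}\,\|f\|^2\qquad\forall f\in V .
\]
The constant is independent of $V$ and $F$. Take increasing sequences of
sets $F$ with union $J$ and of subspaces $V$ with dense union. Along a
subsequence each $\alpha_j$ is eventually constant. By dominated
convergence the limiting selection satisfies the lower frame inequality on
a dense subspace, and hence on $\cH$.
\end{proof}

Condition (H) is weaker than \eqref{eq:hall}, since it allows the
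codimension $\#I$. The gap is closed by the density condition: a subspace
for which (H) is almost sharp must be almost invariant under time-frequency
shifts.

\begin{proof}[Proof of Theorem \ref{main2}]
If $\{\pi(z_j)g\}$ is a frame, then (D) follows from
Theorem~\ref{density}, and (H) holds on the orthogonal complement of
$\{\pi(z_j)g:j\in I\}$.

Conversely, assume (D) and (H), with $\|g\|_2=1$. Fix
$1<\rho<\rho'<D^-((O_j))$. For $\delta>0$ let
$O_j'=\{w\in\delta\Z^{2d}:\dist_\infty(w,O_j)\le\delta\}$ and
\[
R_I=\sum_{j\notin I}\sum_{w\in O_j'}g_wg_w^* .
\]
By \eqref{eq:osc} we can fix $\delta<\eps/(2\sqrt{2d})$ so small that
\begin{equation}\label{eq:fine}
\delta^{2d}\sum_{w\in\delta\Z^{2d}}g_wg_w^*\ge\frac\rho{\rho'}\,\Id,
\end{equation}
and that (H) holds with $\la R_If,f\ra$ on the left and a smaller constant
$\tau\le1$. Then the spectral projection $\Pi$ of $R_I$ for $[0,\tau)$ has
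rank at most $\#I$.

Let $\mathcal U=\{0,\delta e_1,\dots,\delta e_{2d}\}$, and let the $j$-th
block consist of the vectors $g_{w+u}$ with $w\in O_j'$, $u\in\mathcal U$.
These points are within $\eps$ of $O_j$, and \eqref{eq:decay} holds because
$g\in\cS(\rd)$. The operator in \eqref{eq:hall} is
\[
R_I'=\sum_{u\in\mathcal U}\pi(u)R_I\pi(u)^*\ge R_I .
\]
For $0<t<1$ let $P$ be its spectral projection for $[0,t\tau)$. The rank
$N$ of $P$ is at most $\#I$. By Theorem~\ref{rado} it suffices to show that
$N\le(1-t)\#I$ for some small $t$ that is independent of $I$.

Suppose that $N>(1-t)\#I$, so that $I\neq\emptyset$. Put
$P_w=\pi(w)^*P\pi(w)$. For $u\in\mathcal U$,
\[
\tau\tr\big(P_u(\Id-\Pi)\big)\le\tr(P_uR_I)\le\tr(PR_I')\le t\tau N .
\]
The Hilbert--Schmidt norm therefore satisfies
\[
\|P_u-\Pi\|_{HS}^2\le N+\#I-2(1-t)N\le3t\,\#I .
\]
Since $P_u-\Pi$ has rank at most $2\#I$, its trace norm is at most
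$\sqrt{6t}\,\#I$. Hence $\|P_u-P\|_{\tr}\le5\sqrt t\,\#I$. By iteration, for
every integer $L\ge1$,
\begin{equation}\label{eq:inv}
\|P_w-P\|_{\tr}\le10dL\sqrt t\,\#I\qquad
\text{for }w\in\mathcal W=\delta\{0,\dots,L-1\}^{2d}.
\end{equation}

Pick points $w_j\in O_j'$, independently of $I$, and let
$S=\sum_jg_{w_j}g_{w_j}^*$. This operator is bounded, and
\[
\tr(PS)\le\#I+\tr(PR_I)\le(1+t)\#I .
\]
By (D) we can fix $L$ such that every point of $\delta\Z^{2d}$ has at least
$\rho'(L\delta)^{2d}$ representations $w_j+w$ with $w\in\mathcal W$. Then
\eqref{eq:fine} gives
$L^{-2d}\sum_{w\in\mathcal W}\pi(w)S\pi(w)^*\ge\rho\,\Id$. We multiply by
$P$, take the trace, and use \eqref{eq:inv}:
\[
\rho(1-t)\#I<\rho N\le\max_{w\in\mathcal W}\tr(P_wS)
\le\big(1+t+10dL\|S\|\sqrt t\,\big)\#I .
\]
As $\rho>1$, this is impossible for all sufficiently small $t$,
independently of $I$.
\end{proof}

\section{Cells and canonical transformations}

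\begin{corollary}\label{cells}
Let $g\in\cS(\rd)\setminus\{0\}$, and let $(U_j)$ be an admissible
measurable partition of $\rdd$ with $|U_j|\le\theta<1$. Then
$\{\pi(z_j)g\}$ is a frame for some points $z_j\in U_j$.
\end{corollary}

\begin{proof}
Let $\|g\|_2=1$ and $\theta<\beta<1$. By \eqref{eq:loc} with
$\Omega=\bigcup_IU_j$,
\begin{equation}\label{eq:cells}
\sum_{j\notin I}\sup_{U_j}|V_gf|^2\ge
\sum_{j\notin I}\int_{U_j}|V_gf|^2\ge(1-\beta)\|f\|_2^2
\end{equation}
on a subspace of codimension at most $(\theta/\beta)\#I$. Choose in each
$U_j$ a $\delta$-dense subset, with a bounded number of elements. If
$\delta$ is small, then \eqref{eq:osc} shows that the corresponding blocks
satisfy \eqref{eq:hall}. Now apply Theorem~\ref{rado}.
\end{proof}

As in \cite{CGN}, a real phase $\Phi\in C^\infty(\rdd)$ is \emph{tame} if
its derivatives of order at least two are bounded and
$|\det\partial^2_{x,\eta}\Phi|$ is bounded below. Its canonical
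transformation $\chi=\chi_\Phi$ is defined by
\[
\chi(\nabla_\eta\Phi(x,\eta),\eta)=(x,\nabla_x\Phi(x,\eta)).
\]
It is bi-Lipschitz and preserves the volume. So Corollary~\ref{cells}
applies to the cells $\chi(\lambda+Q)$ whenever $Q$ is a bounded
fundamental domain of volume less than one.

For many windows an arbitrarily small change of $\Phi$ is enough. We say
that $g\in\cS(\rd)$ has \emph{unique continuation} if $V_gf$ cannot vanish
on a ball unless the distribution $f\in\cS'(\rd)$ is zero. This is the case
if $g$ decays exponentially and $\operatorname{supp}g=\rd$, for instance
for all Hermite functions and for the hyperbolic secant. Indeed, by
interpolation all derivatives of $g$ decay at a common exponential rate,
and so $V_gf(x,\cdot)$ is real-analytic. If $V_gf$ vanishes on a ball, then
$f\,\overline{g(\cdot-x)}=0$ for an open set of $x$. Since $g\ne0$ on a
dense set, $f$ vanishes near every point.

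We give the set of tame phases the topology whose basic neighbourhoods of
$\Phi$ consist of the tame phases $\Phi+\Psi$ with $\Psi\in C_b^\infty$ and
$\|\Psi\|_{C^k}<\eps$.

\begin{corollary}\label{tame}
Let $g\in\cS(\rd)$ have unique continuation and let $\Lambda\subset\rdd$ be
separated. The set of tame phases $\Phi$ for which
$\cG(g,\chi_\Phi(\Lambda))$ is a frame is open and dense if
$D^-(\Lambda)>1$. Otherwise it is empty.
\end{corollary}

\begin{proof}
Both $\chi$ and $\chi^{-1}$ preserve the existence of a partition
\eqref{eq:part}. Thus $D^-(\chi(\Lambda))>1$ if and only if
$D^-(\Lambda)>1$, and the last statement follows from
Theorem~\ref{density}. If $\chi_{\Phi+\Psi}(y,\eta)=(x,\xi)$, then
\[
\chi_\Phi(y-\nabla_\eta\Psi(x,\eta),\eta)=(x,\xi-\nabla_x\Psi(x,\eta)).
\]
Hence $\|\chi_{\Phi+\Psi}-\chi_\Phi\|_\infty\lesssim\|\nabla\Psi\|_\infty$,
and the set is open by \eqref{eq:osc}.

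Let $D^-(\Lambda)>1$, $\|g\|_2=1$ and $\eps>0$. For all $r,t>0$ there is
$C$ such that
\begin{equation}\label{eq:ehrling}
\int_{B_r(z)}|V_gf|^2\le C\sup_{B_\eps(z)}|V_gf|^2+t\,W_z(f)
\qquad\forall z\in\rdd,\ f\in L^2(\rd).
\end{equation}
It suffices to see this for $z=0$. If it failed for $C=n$ and functions
$f_n$ with $W_0(f_n)=1$, then Section~2(iii) would give a limit
$f\in\cS'$ with $V_gf=0$ on $B_\eps(0)$ and $\int_{B_r(0)}|V_gf|^2\ge t$.
This contradicts unique continuation.

Take a partition \eqref{eq:part} for the points $\chi(\lambda)$. If we sum
\eqref{eq:ehrling} with a small $t$ and use the second inequality in
\eqref{eq:cells}, we obtain (H) for the balls $B_\eps(\chi(\lambda))$. By
Theorem~\ref{main2} there is a frame $\{\pi(z_\lambda)g\}$ with
$|z_\lambda-\chi(\lambda)|<2\eps$.

It remains to realize these points by a phase. Write
$\lambda=(y_\lambda,\eta_\lambda)$, $\chi(\lambda)=(x_\lambda,\xi_\lambda)$
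and $z_\lambda=(x'_\lambda,\xi'_\lambda)$. A Lipschitz map sends
$(x_\lambda,\eta_\lambda)$ to $\lambda$, so these points have mutual
distances at least $4r_0$ for some $r_0>0$. If $2\eps<r_0$, the points
$w_\lambda=(x'_\lambda,\eta_\lambda)$ have mutual distances greater than
$2r_0$. The vectors $a_\lambda=(\xi'_\lambda,y_\lambda)-\nabla\Phi(w_\lambda)$
are $O(\eps)$, uniformly in $\lambda$. Let $\phi\in C_c^\infty(B_{r_0}(0))$
be real and equal to $1$ near $0$, and put
\[
\Psi(w)=\sum_\lambda\phi(w-w_\lambda)\,a_\lambda\cdot(w-w_\lambda).
\]
Then $\|\Psi\|_{C^k}\le C_k\eps$, so $\Phi+\Psi$ is tame for small $\eps$.
Moreover $\nabla(\Phi+\Psi)(w_\lambda)=(\xi'_\lambda,y_\lambda)$, which
means that $\chi_{\Phi+\Psi}(\lambda)=z_\lambda$.
\end{proof}

Some condition on the window is needed here. If $g$ is supported in
$[-\frac14,\frac14]$, then no small displacement of $\Z\times\beta\Z$ gives
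a complete system, whatever $\beta$ is; compare \cite[Sec.~6]{CGN}. For
such windows the points must be able to move across their cells, as they
can in Theorem~\ref{main1}.

\section{Further Remarks}

We first show by an example that Theorem~\ref{covariant} fails without the
group action, for every $\theta>1/2$. Consider a rooted tree of depth $n$
in which the root has $2k+1$ children and every other inner vertex has $k$
children. Work in $\ell^2$ of the vertex set. To each edge from a parent
$x$ to a child $y$, and to each leaf $y$, attach respectively the vectors
\[
\frac{\sqrt{k+1}\,\delta_y\pm\delta_x}{\sqrt{2k+1}}\qquad\text{and}\qquad
\frac{\sqrt k\,\delta_y}{\sqrt{2k+1}},
\]
with independent fair signs. Then $\sum\E vv^*=\Id$ and
$\|v\|^2\le\frac{k+2}{2k+1}$, which tends to $1/2$ as $k\to\infty$. For any
choice of signs there is a function $f$ that equals $1$ at the root and is
orthogonal to all edge vectors. It satisfies $|f|^2=(k+1)^{-i}$ at depth
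$i$, and so
\[
\sum|\la f,v\ra|^2=\Big(\frac k{k+1}\Big)^n\le
\Big(\frac k{k+1}\Big)^n\|f\|^2 .
\]
Hence the norms of the vectors do not control the lower bound of the best
selection.

\medskip

\emph{Deformations that preserve the cells.} Let $g\in M^1(\rd)$ be
non-zero, $\Lambda=A\Z^{2d}$ with $|\det A|<1$, and
$Q=A[-\frac12,\frac12)^{2d}$. Frames with windows in $M^1$ are stable under
small displacements \cite{FG,GOR}. So in Theorem~\ref{main1} we still get a
frame with $z_\lambda-\lambda\in(1-\eps)\overline Q$ for some $\eps>0$. In
each cell, cut off the affine Hamiltonian that vanishes at $\lambda$ and
has the constant vector field $z_\lambda-\lambda$, using translates of one
bump function that equals $1$ near $(1-\eps)\overline Q$ and is supported
in the interior of $Q$. The time-one map $\chi$ is a smooth bi-Lipschitz
canonical transformation. It maps every cell onto itself, and
$\cG(g,\chi(\Lambda))$ is a frame.

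\medskip

\emph{Several windows.} For a lattice in $\rdd$ the sum
$\sum_kp_k\|T^{-1/2}h_k\|^2$ equals the volume $\theta$ of the lattice, as
one sees by integrating the Parseval identity for $\pi(z)f$ over a
fundamental domain. Suppose that $\theta<1$. By Theorem~\ref{covariant},
every Gabor frame with $K$ windows and lower bound $A$ over this lattice
contains a frame that uses exactly one window at each lattice point and has
lower bound $\kappa A/K$.

For an arbitrary relatively separated set $\Lambda$ with $D^-(\Lambda)>1$,
Corollary~\ref{cells} and \eqref{eq:part} give a frame
$\{\pi(z_\lambda)g\}$ with $z_\lambda-\lambda$ bounded. By \eqref{eq:osc}
we may round these differences to finitely many values $u_1,\dots,u_K$.
Thus $\Lambda$ carries a frame with one of the Schwartz windows
$\pi(u_k)g$ at each point. Such frames were obtained in
\cite[Thm.~A(i)]{LMZ} for repetitive aperiodic Delone sets of finite local
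complexity.

\end{document}
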